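# A short proof of the spectral Turán theorem for disjoint cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Zhai and Lin determined, for large $n$, the $n$-vertex graph of largest spectral radius with no $t$ disjoint cycles of a given length. We give a short proof of their theorem for both parities, including uniqueness. It uses no stability theorem and does not assume the case $t=1$, so it also reproves the spectral even cycle theorem. The cycles may have different lengths of the same parity. We also prove their Turán theorem for $tC_{2\ell+1}$, with the bound on $n$ lowered from order $t\ell^2$ to order $t\ell$.

## 1. Introduction

Let $\rho(G)$ be the adjacency spectral radius of $G$. An $n$-vertex $F$-free graph is *spectral extremal* if it maximises $\rho$ among such graphs. Write $\vee$ for the join and $T_{n,2}$ for the balanced complete bipartite graph. Put $J_{n,w}=K_w\vee T_{n-w,2}$. Let $S^+_{n,k}$ and $S^{++}_{n,k}$ be obtained from $K_k\vee\overline{K_{n-k}}$ by adding, respectively, one edge and a maximum matching inside the independent set.

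**Theorem 1.** Let $F$ be a disjoint union of even cycles with $2k+2$ vertices in total. For large $n$, the unique spectral extremal $F$-free graph is $S^{++}_{n,k}$ if all cycles of $F$ have length $4$, and $S^+_{n,k}$ otherwise.

**Theorem 2.** Let $F$ be a disjoint union of $t$ odd cycles with $f$ vertices in total.

(a) For $n\ge\max\{200t,30f\}$, the unique $n$-vertex $F$-free graph with the most edges is $J_{n,t-1}$.

(b) For large $n$, the unique spectral extremal $F$-free graph is $J_{n,t-1}$.

### Previous results

For cycles of equal length, Theorems 1 and 2(b) are the main results of Fang, Zhai and Lin [8]. They also proved Theorem 2(a) for $tC_{2\ell+1}$ with $t,\ell\ge2$ and
$$n\ge\left\lfloor\frac{(8t\ell+4\ell+3t-6)^2}{4\lfloor t/2\rfloor}\right\rfloor+8t\ell+4t+4\ell-5 .$$
This bound exceeds $8t(2\ell+1)^2\ge40f\ge\max\{200t,30f\}$. Thus Theorems 1 and 2 contain all three theorems of [8].

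The spectral problem for one cycle was solved earlier: for odd cycles by Nikiforov [15], for $C_4$ by Nikiforov [14] and Zhai and Wang [19], and for general even cycles by Cioabă, Desai and Tait [4], confirming a conjecture of Nikiforov [16]. Kuang, Liu, Sun, Wang and Zeng [10] recently obtained a linear bound on $n$ for one sufficiently long even cycle. The general theorems of [3, 18] on the adjacency spectral radius assume a linear Turán number, so they do not cover Theorem 1.

Spectral results for disjoint cliques and disjoint colour-critical graphs are in [13, 11]. The edge problem was solved for disjoint triangles by Erdős [5] and Moon [12], for one odd cycle by Füredi and Gunderson [9], and for sufficiently large $n$ by Simonovits [17].

### What is new

The main contribution is the proof.

For even cycles, [8] uses ten lemmas and three nested level sets of the Perron vector, and takes the theorems of [4, 14, 19] as its base case. When $F$ has no $4$-cycle, we replace this analysis, and the corresponding one in [4], by the inequality
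$$\rho(G)^2\le d_1+\dots+d_k+o(n),$$
where $d_1\ge d_2\ge\cdots$ are the degrees of an $F$-free graph $G$. It follows from splitting the edge set and taking one row sum. When $F$ has a $4$-cycle and some other cycle, a single count of two-step walks does the same job. We also give a short direct proof for $F=C_4$.

For odd cycles, [8] uses twelve lemmas, spectral stability, the theorem of [15], and the edge theorem, which in turn rests on [5, 12]. We deduce both parts of Theorem 2 from one elementary lemma by deleting vertices.

Borrowed ideas are credited, and proved, where they are used. As in [8], we give no explicit bound on $n$ in the spectral statements.

### Tools

We quote three classical theorems.

* **Erdős–Gallai [6].** An $m$-vertex graph with no path on $p\ge2$ vertices has at most $(p-2)m/2$ edges.
* **Bondy–Simonovits [2].** An $m$-vertex $C_{2\ell}$-free graph has $O_\ell(m^{1+1/\ell})$ edges.
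* **Friendship theorem [7]** (used only for $F=C_4$). If every two vertices of a finite graph have exactly one common neighbour, then some vertex is adjacent to all others.

We also use the Perron–Frobenius theorem and the Rayleigh principle. Recall that $\rho$ is subadditive over a partition of the edge set, that $\rho(G)\le\sqrt{2e(G)}$, and that the spectral radius of a nonnegative matrix is at most its largest row sum.

For a vector $x$, write $x(S)=\sum_{v\in S}x_v$ and let $\|x\|$ be its Euclidean norm. Implied constants depend only on $F$ and on any displayed subscript.

## 2. Even cycles

Fix $F$ and $k$ as in Theorem 1, and let $S$ be the claimed extremal graph. A $2\ell$-cycle in $S^+_{n,k}$ uses at least $\ell$ vertices of the clique $K_k$, and a $4$-cycle in $S^{++}_{n,k}$ uses at least two. A copy of $F$ would therefore need $k+1$ of them, so $S$ is $F$-free. Since $S$ is $K_{k,n-k}$ plus a graph of maximum degree at most $k$,
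$$\sqrt{k(n-k)}\le\rho(S)\le\sqrt{kn}+k. \tag{1}$$

Also $F\subseteq K_{k+1,k+1}$, so in an $F$-free graph any $k+1$ vertices have at most $k$ common neighbours. Hence, for every vertex set $L$,
$$\text{at most } k\tbinom{|L|}{k+1}\text{ vertices have more than } k \text{ neighbours in } L. \tag{2}$$

### 2.1 Two bounds for $F$-free graphs

**Lemma 3.** Let $H$ be $F$-free, with at most $m$ vertices and maximum degree $\Delta$. Then $\rho(H)=O(\sqrt m)$. If $F$ has no $4$-cycle, then $\rho(H)=O(\sqrt\Delta+m^{4/9})$.

The walk count below is standard [4, 16]. Its integration over level sets appears in [10].

*Proof.* Embed the cycles of $F$ in $H$ greedily. The process gets stuck, so for some set $Z$ of at most $2k$ vertices and some cycle $C_{2\ell}$ of $F$, the graph $H'=H-Z$ is $C_{2\ell}$-free. Only $O(\Delta)$ edges meet $Z$, so $\rho(H)\le r+O(\sqrt\Delta)$, where $r=\rho(H')$. We may assume $r>0$.

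Let $x$ be a nonnegative Perron vector of $H'$ with largest entry $x_u=1$, and let $N=N_{H'}(u)$. No path on $2\ell-1$ vertices in $H'-u$ has both ends in $N$. So for any $W\subseteq V(H')$, neither $H'[N]$ nor the bipartite subgraph between $N$ and $W\setminus(N\cup\{u\})$ has a path on $2\ell$ vertices. By Erdős–Gallai, the number of walks $uvw$ in $H'$ with $w\in W$ is at most
$$|N|+2(\ell-1)|N|+(\ell-1)(|N|+|W|)\le3\ell(\Delta+|W|).$$
Take $W=\{w:x_w>\theta\}$ and integrate over $0\le\theta\le1$. Since $rx_w\le d_{H'}(w)$, we get
$$r^2=\sum_{\text{walks }uvw}x_w\le3\ell\Big(\Delta+\sum_wx_w\Big)\le3\ell\Big(\Delta+\frac{2e(H')}r\Big).$$
Thus $r=O(\sqrt\Delta+e(H')^{1/3})$. By Bondy–Simonovits, $e(H')=O(m^{3/2})$, and $e(H')=O(m^{4/3})$ if $\ell\ge3$. ∎

**Lemma 4.** If $F$ has no $4$-cycle, then every $n$-vertex $F$-free graph $G$ with degrees $d_1\ge\dots\ge d_n$ satisfies
$$\rho(G)^2\le d_1+\dots+d_k+o(n).$$

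*Proof.* Put $D=d_1+\dots+d_k$. Fix a positive integer $s$, and let $L$ consist of $s$ vertices of largest degree. By (2), their degrees sum to at most $kn+O_s(1)$. So every other vertex has degree at most $kn/s+O_s(1)$.

Let $X$ be the set of vertices outside $L$ with at most $k$ neighbours in $L$, and let $B$ be the bipartite subgraph between $X$ and $L$. By (2), the edges of $G$ are those of $B$, those of $G-L$, and $O_s(1)$ others.

Let $M$ be the $X\times L$ biadjacency matrix of $B$. The row sum of $MM^{\mathsf T}$ at $v\in X$ is $\sum_{z\in N(v)\cap L}d_B(z)\le D$, so $\rho(B)^2\le D$. Applying Lemma 3 to $G-L$ gives
$$\rho(G)\le\sqrt D+O\big(\sqrt{n/s}\big)+O_s(n^{4/9}).$$
Since $s$ is arbitrary, $\rho(G)\le\sqrt D+o(\sqrt n)$. Now square and use $D\le kn$. ∎

### 2.2 Proof of Theorem 1 for $F\ne C_4$

We use induction on the number of cycles of $F$. The case $F=C_4$ is proved independently in Section 2.3. Neither that case nor the induction is needed when $F$ has no $4$-cycle.

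Let $G$ be spectral extremal, with vertex set $V$ and spectral radius $\rho$. It is connected, since joining components by bridges creates no cycle and increases $\rho$. Let $x$ be its positive Perron vector, with largest entry $1$. By (1) and Lemma 3,
$$k(n-k)\le\rho^2=O(n). \tag{3}$$

**Step 1: there is a set $K$ of $k$ vertices, each of degree $n-o(n)$.**

If $F$ has no $4$-cycle, this is immediate from (3) and Lemma 4.

Otherwise $F=F'\cup C_4$ and $k\ge3$. Let $u$ be any vertex. As in [8], we first show that $G-u$ contains $F'$. Let $y$ be the restriction of $x$ to $V\setminus\{u\}$. Then
$$\rho y=A(G-u)y+x_u\mathbf 1_{N(u)}\qquad\text{and}\qquad\rho x_u\le\sqrt n\,\|y\|.$$
Taking norms gives
$$\rho(G-u)\ge\rho-n/\rho\ge\sqrt{(k-2+1/k-o(1))\,n}.$$
By induction and (1), an $F'$-free graph on $n-1$ vertices has spectral radius at most $\sqrt{(k-2)n}+k$. So $G-u$ contains a copy of $F'$. Let $Z$ be its vertex set, and put $L=Z\cup\{u\}$.

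Let $K$ consist of $k$ vertices with the largest entries in $x$. We estimate $\rho^2x_u=\sum_{v\in N(u)}x(N(v))$.

* By (2), only $O(1)$ vertices $v$ lie in $Z$ or have more than $k$ neighbours in $L$. Each contributes at most $\rho x_v=O(\sqrt n)$.
* Each other $v\in N(u)$ has $x(N(v)\cap L)\le x(K)$.
* For these other $v$, the sets $N(v)\setminus L$ are pairwise disjoint, because $G-Z$ is $C_4$-free. Their total weight is at most $x(V)\le\rho+n-d(u)$.

Hence, for every vertex $u$,
$$kn\,x_u\le n+(x(K)-1)\,d(u)+O(\sqrt n). \tag{4}$$
Choosing $u$ with $x_u=1$ gives $x(K)\ge k-o(1)$. So every $u\in K$ has $x_u=1-o(1)$. For these $u$, (4) gives $(k-1)d(u)\ge(k-1-o(1))n$, as required.

**Step 2: the exact structure.**

This step streamlines the final argument of [4]. Let $R$ be the set of common neighbours of $K$, and let $Y=V\setminus(K\cup R)$. Then $|Y|=o(n)$. We claim:

(i) No vertex outside $K$ has two neighbours in $R$.

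(ii) If $F$ has a cycle of length at least $6$, then $G[R]$ has no two disjoint edges.

Indeed, using edges between $K$ and $R$, either configuration extends to a cycle $C_{2\ell}$ of $F$ with only $\ell-1$ vertices in $K$. The other $k+1-\ell$ vertices of $K$, with unused vertices of $R$, hold the rest of $F$.

If $Y=\varnothing$, then (i) and (ii) give $G\subseteq S$, so $G=S$ by extremality. Suppose that $Y\ne\varnothing$, and put $\sigma=x(K)$.

Every $v\notin K$ satisfies $\rho x_v\ge\sigma$. Otherwise, replacing $N(v)$ by $K$ increases the Rayleigh quotient of $x$. This creates no copy of $F$, since in such a copy $v$ could be replaced by an unused vertex of $R$. So it contradicts extremality. By (3), there is therefore a constant $c>0$ such that
$$x_z\ge x(R)/\rho\ge|R|\sigma/\rho^2\ge c\sigma\qquad\text{for all }z\in K.$$

Let $U$ be the vertex set of the components of $G-K$ that meet $Y$. By (i), $Y$ has at most $|Y|$ neighbours in $R$, and $G[R]$ has maximum degree at most $1$. Thus $|U|\le3|Y|$. Let $A_U$ be the adjacency matrix of $G[U]$, and let $x_U$ be the restriction of $x$ to $U$. For $v\in U$,
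$$\rho x_v=x(N(v)\cap K)+(A_Ux_U)_v .$$
Each $v\in Y$ misses a vertex of $K$, so $(A_Ux_U)_v\ge c\sigma$. Hence $\|A_Ux_U\|\ge c\sigma\sqrt{|Y|}$, and
$$\rho\|x_U\|\le\sigma\sqrt{|U|}+\|A_Ux_U\|\le(1+\sqrt3/c)\,\|A_Ux_U\|.$$
By Lemma 3, $\rho=O(\rho(G[U]))=O(\sqrt{|U|})=o(\sqrt n)$. This contradicts (3). ∎

### 2.3 Proof of Theorem 1 for $F=C_4$

This case is quoted in [8] from [14, 19]. We prove it for completeness.

Let $G,V,\rho,x$ be as above, with $x_u=1$. Put
$$y_v=1-x_v\ge0,\qquad\gamma=n-1-\rho^2+\rho .$$
The spectral radius $r$ of $S^{++}_{n,1}$ satisfies $r^2-r=n-1$ for odd $n$ and $r^2-r=n-1-1/r$ for even $n$. To see this, give the centre weight $1$ and sum the eigenvalue equations at the other vertices. Since $\rho\ge r$, we have $\gamma\le1/r=O(n^{-1/2})$, and $\gamma\le0$ if $n$ is odd.

Two vertices of $G$ have at most one common neighbour. So for every $v$,
$$\rho^2x_v\le d(v)x_v+\rho x_v+\sum_{z\notin N(v)\cup\{v\}}x_z .$$
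Equivalently, $\sum_{z\notin N(v)}(y_z-y_v)\le\gamma x_v$. Taking $v=u$ shows that $\gamma\ge0$. Therefore
$$y(V\setminus N(v))\le\gamma+ny_v\qquad\text{for every }v. \tag{5}$$
The eigenvalue equation also gives
$$d(v)=\rho-\rho y_v+y(N(v)). \tag{6}$$

Let $W=V\setminus(N(u)\cup\{u\})$, so $y(W)\le\gamma$ by (5). If $W=\varnothing$, then $G-u$ has maximum degree at most $1$, and $G=S^{++}_{n,1}$ by extremality.

Suppose instead that $w\in W$. Since $|N(u)\cap N(w)|\le1$, applying (5) at $u$ and $w$ gives $y(V)\le1+(n+2)\gamma=O(\sqrt n)$. By (6), the maximum degree $q$ of $G$ is $O(\sqrt n)$. Now sum (5) over $v\in W$. Every vertex is counted on the left at least $|W|-q\ge n/2$ times, and the right side is at most $2n\gamma$. Hence
$$y(V)\le4\gamma=O(n^{-1/2}).$$

By (6), $\rho\le q\le\rho+o(1)$, and every vertex $v$ of degree less than $q$ has $\rho y_v\ge1-o(1)$. There are thus $O(1)$ such vertices, and they have $O(\sqrt n)$ neighbours in total. So some vertex has degree $q$, as do all its neighbours. The two-edge paths starting there have distinct ends, whence
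$$n-1\ge q(q-1)\ge\rho^2-\rho=n-1-\gamma .$$
As $\gamma<1$, we get $n-1=q(q-1)$. So $n$ is odd, $\gamma=0$, $y=0$, and $G$ is $q$-regular. The same path count now shows that every two vertices have exactly one common neighbour. The friendship theorem gives $q=n-1$, a contradiction. ∎

## 3. Odd cycles

Fix $F,t,f$ as in Theorem 2. Every odd cycle of $J_{n,t-1}$ meets the clique $K_{t-1}$, so this graph is $F$-free.

**Lemma 5.** Let $G$ be an $F$-free graph on $m\ge\max\{60t,9f\}$ vertices with minimum degree at least $0.45m$. For some $w\in\{0,\dots,t-1\}$, deleting at most $12t(t-1-w)$ edges turns $G$ into a subgraph of some $K_w\vee K_{a,b}$ with $a+b=m-w$.

*Proof.* First, $G$ has no $t$ disjoint triangles. Otherwise we turn them into the cycles of $F$ one at a time, by the following device from [8]. To turn a triangle into $C_{2\ell+1}$, greedily grow three disjoint paths on $\ell$ vertices, one starting at each corner, avoiding the other $t-1$ current cycles. These paths and cycles use $p<3f/2\le m/6$ vertices. Since $3(0.45m-p)>m-p$, two of the three path ends have a common unused neighbour. This closes a $C_{2\ell+1}$.

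Let $Z$ be the vertex set of a maximal family of disjoint triangles. Then $|Z|<3t\le0.05m$, the graph $G-Z$ is triangle-free, and every vertex of $G$ has more than $0.4m$ neighbours outside $Z$.

It follows that $G-Z$ is bipartite, by the argument of Andrásfai, Erdős and Sós [1]. A shortest odd cycle in $G-Z$ would have length $g\ge5$, and each vertex of $G-Z$ would have at most two neighbours on it. This would give $0.4mg<2m$, which is false. Let $X,Y$ be the parts of $G-Z$. They are independent sets, so $|X|,|Y|\le0.55m$.

Let $W$ be the set of vertices with at least $3t$ neighbours in each of $X$ and $Y$, and put $w=|W|$. Every other vertex has fewer than $3t$ neighbours in one part and more than $0.35m$ in the other. Put it in $X'$ if it has fewer than $3t$ neighbours in $X$, and in $Y'$ otherwise. Since $X'\subseteq X\cup Z$ and $Y'\subseteq Y\cup Z$, the graph $I=G[X']\cup G[Y']$ has maximum degree less than $6t$. Moreover:

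* The ends of each edge of $I$ have more than $(0.35+0.35-0.55)m\ge3t$ common neighbours.
* Each $z\in W$ has more than $0.2m$ neighbours in one part, say $Y$. It also has at least $3t$ neighbours in $X$, and it shares more than $(0.2+0.4-0.55)m\ge3t$ neighbours with each of them.

Take a maximum matching of $I$, with $\nu$ edges. If $w+\nu\ge t$, choose $t$ objects among these edges and the vertices of $W$. They extend greedily to $t$ disjoint triangles, since fewer than $3t$ vertices are occupied before each choice. Hence $w+\nu\le t-1$.

The $2\nu$ matched vertices cover all edges of $I$, so $e(I)\le12t(t-1-w)$. Delete these edges. ∎

### Proof of Theorem 2(a)

Let $G$ be an $n$-vertex $F$-free graph with $e(G)\ge e(J_{n,t-1})\ge(n^2-1)/4$. Repeatedly delete a vertex of degree less than $0.45$ times the current order. Let $G'$ be the final graph, of order $m\ge0$. If $m\le0.3n$, then, as $n\ge200$,
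$$e(G)\le\binom m2+0.45\sum_{j=m+1}^nj\le0.24975n^2+0.0075n<\frac{n^2-1}4 .$$
So $m>0.3n\ge\max\{60t,9f\}$, and Lemma 5 applies to $G'$.

For $0\le j\le t-2$ we have $e(J_{m,j+1})-e(J_{m,j})=\lceil(m-j)/2\rceil-1>12t$. Therefore
$$e(G')\le e(J_{m,w})+12t(t-1-w)\le e(J_{m,t-1}),$$
with equality throughout only if $w=t-1$ and $G'=J_{m,t-1}$.

Finally, $e(J_{j,t-1})-e(J_{j-1,t-1})\ge(j-1)/2>0.45j$ for $m<j\le n$. So if any vertex had been deleted, we would have $e(G)<e(J_{n,t-1})$. Hence $G=G'=J_{n,t-1}$. ∎

### Proof of Theorem 2(b)

**The comparison graphs.** In a complete multipartite graph, the Perron entry $x_i$ on a part of size $n_i$ satisfies $(\rho+n_i)x_i=x(V)$. Hence
$$\sum_i\frac{n_i}{\rho+n_i}=1 .$$
Each term is decreasing in $\rho$ and strictly concave in $n_i$. So among the graphs $K_w\vee K_{a,b}$ of order $n$, the spectral radius is uniquely maximised by $J_{n,w}$. For this graph and fixed $w,c$, the left side at $\rho=n/2+c$ equals $1+(3w/2-c)/n+O_{w,c}(n^{-2})$. Thus
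$$\rho(J_{n,w})=n/2+3w/2+o(1). \tag{7}$$

**Deleting a vertex.** Following Nikiforov [15], we delete vertices of smallest Perron entry. Let $H$ have order $m\ge100$, minimum degree $\delta<0.45m$ and spectral radius $r$. Let $x$ be a nonnegative unit Perron vector, with smallest entry $x_v=\mu$. Cauchy–Schwarz at a vertex of degree $\delta$ gives
$$r^2\mu^2\le\delta\big(1-(m-\delta)\mu^2\big).$$
Since $m-1-\delta\ge1.2\delta$, this implies $\mu^2(r^2+1.2\delta^2)\le\delta(1-\mu^2)$. Also $r^2+1.2\delta^2\ge2\sqrt{1.2}\,r\delta\ge r\delta/0.46$. Hence $r\mu^2\le0.46(1-\mu^2)$; if $\delta=0$, this holds because $r\mu=0$. Restricting $x$ to $H-v$ gives
$$\rho(H-v)\ge\frac{r-2r\mu^2}{1-\mu^2}=r-\frac{r\mu^2}{1-\mu^2}\ge r-0.46 .$$

**Conclusion.** Let $G$ be spectral extremal. Make such deletions for as long as the order $m$ is at least $100$ and the minimum degree is below $0.45m$. By (7), the final graph $G'$ has order
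$$m>\rho(G')\ge\rho(G)-0.46n\ge0.03n .$$
So for large $n$ its minimum degree is at least $0.45m$, and Lemma 5 applies.

The entries of a unit Perron vector of $G'$ are at most $\sqrt m/\rho(G')=O(m^{-1/2})$. Deleting the $O(1)$ edges in Lemma 5 therefore lowers the spectral radius by $O(1/m)$. Thus $\rho(G')\le\rho(J_{m,w})+o(1)$, and (7) gives
$$\frac n2+\frac32(t-1)-o(1)\le\rho(G)\le\frac m2+\frac32w+0.46(n-m)+o(1).$$
That is, $0.04(n-m)+1.5(t-1-w)\le o(1)$. For large $n$ this forces $m=n$ and $w=t-1$. So no vertex or edge was deleted, and $G\subseteq K_{t-1}\vee K_{a,b}$. By extremality, $G=J_{n,t-1}$. ∎

## References

1. B. Andrásfai, P. Erdős, V. T. Sós, On the connection between chromatic number, maximal clique and minimal degree of a graph, *Discrete Math.* 8 (1974), 205–218.
2. J. A. Bondy, M. Simonovits, Cycles of even length in graphs, *J. Combin. Theory Ser. B* 16 (1974), 97–105.
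3. J. Byrne, D. N. Desai, M. Tait, A general theorem in spectral extremal graph theory, arXiv:2401.07266.
4. S. Cioabă, D. N. Desai, M. Tait, The spectral even cycle problem, arXiv:2205.00990.
5. P. Erdős, Über ein Extremalproblem in der Graphentheorie, *Arch. Math.* 13 (1962), 222–227.
6. P. Erdős, T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959), 337–356.
7. P. Erdős, A. Rényi, V. T. Sós, On a problem of graph theory, *Studia Sci. Math. Hungar.* 1 (1966), 215–235.
8. L. Fang, M. Zhai, H. Lin, Spectral extremal problem on $t$ copies of $\ell$-cycle, arXiv:2302.03229.
9. Z. Füredi, D. S. Gunderson, Extremal numbers for odd cycles, *Combin. Probab. Comput.* 24 (2015), 641–645.
10. P. Kuang, F. Liu, S. Sun, Y. Wang, J. Zeng, Tight bound for Nikiforov's spectral even-cycle conjecture, arXiv:2606.06987.
11. X. Lei, S. Li, Spectral extremal problem on disjoint color-critical graphs, *Electron. J. Combin.* 31 (2024).
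12. J. W. Moon, On independent complete subgraphs in a graph, *Canad. J. Math.* 20 (1968), 95–102.
13. Z. Ni, J. Wang, L. Kang, Spectral extremal graphs for disjoint cliques, *Electron. J. Combin.* 30 (2023), P1.20.
14. V. Nikiforov, Bounds on graph eigenvalues II, *Linear Algebra Appl.* 427 (2007), 183–189.
15. V. Nikiforov, A spectral condition for odd cycles in graphs, *Linear Algebra Appl.* 428 (2008), 1492–1498.
16. V. Nikiforov, The spectral radius of graphs without paths and cycles of specified length, *Linear Algebra Appl.* 432 (2010), 2243–2256.
17. M. Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, *Discrete Math.* 7 (1974), 349–376.
18. J. Wu, L. Kang, Z. Ni, Spectral extremal problems for degenerate graphs, arXiv:2507.12014.
19. M. Zhai, B. Wang, Proof of a conjecture on the spectral radius of $C_4$-free graphs, *Linear Algebra Appl.* 437 (2012), 1641–1647.
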